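# Sup-norm bounds for the Lasso and the Dantzig selector beyond coherence 1/s

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lounici proved that the Lasso and the Dantzig selector estimate an $s$-sparse vector in $\mathbb R^M$ with sup-norm error $O(\sigma\sqrt{\log M/n})$ when the design has coherence $O(1/s)$. For $M\ge 2n$ this forces $s=O(\sqrt n)$. We prove the same rate for deterministic designs under a much weaker condition, for arbitrary coefficient magnitudes and all but a small fraction of sign patterns. If the columns on the support are well conditioned, coherence $c/\sqrt{s\log M}$ suffices for the Lasso. Under a condition stronger by at most a logarithmic factor, the Dantzig selector is unique and equals the Lasso. On incoherent tight frames this allows sparsity of order $n/\log M$ for the Lasso and $n/\log^{3/2}M$ for the Dantzig selector. Our Lasso condition and the exponent in the fraction of exceptional signs are optimal up to constants.

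## 1. Introduction

Consider the model
$$Y=X\theta^*+W,\qquad W\sim N(0,\sigma^2I_n),$$
where $X$ is a deterministic $n\times M$ matrix, $M\ge2$, and $\Psi=X^TX/n$ has unit diagonal. The coherence is $\mu=\max_{i\ne j}|\Psi_{ij}|$. Fix $A\ge\sqrt2$ and put
$$\lambda=A\sqrt{\log M},\qquad r=\sigma\lambda/\sqrt n .$$
The Lasso minimizes $n^{-1}|Y-X\theta|_2^2+2r|\theta|_1$. The Dantzig selector minimizes $|\theta|_1$ subject to $|X^T(Y-X\theta)/n|_\infty\le r$.

### 1.1 Previous results

**Arbitrary signs.** Lounici [1, Theorem 1] showed that both estimators have sup-norm error $O(r)$ with probability at least $1-M^{1-A^2/8}$. He assumes $\mu\le 1/(7\alpha s)$ for the Lasso and $\mu\le1/(3\alpha s)$ for the Dantzig selector, with $\alpha>1$. More general deterministic conditions were given by Wainwright [2] and by Ye and Zhang [3]. They also control the worst sign pattern, and on standard random designs they give the rate $O(r)$ only for $n\gtrsim s^2$; see [4]. Chen, Li, Tian and Zhu [4] show that $n\gtrsim s^2$ is necessary for any algorithm when the signal and the noise may both depend on a Gaussian design.

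**Random designs.** Bellec and Zhang [5, Theorem 5.1] obtained the optimal sup-norm rate for the Lasso with Gaussian designs at sample size of order $s\log M$. A three-stage algorithm with this sample size is given in [4]. These results use the randomness of $X$ and do not cover the Dantzig selector.

**Deterministic designs and generic signals.** Candès and Plan [6, Theorem 1.3] proved that the Lasso recovers the signs of $\theta^*$ when the support and signs are random, $\mu\lesssim1/\log M$ and $s\lesssim M/(\|\Psi\|\log M)$. They require *every* nonzero coefficient to exceed $8\sigma\sqrt{2\log M/n}$. For arbitrary magnitudes they bound the prediction error.

**Equality of the two estimators.** Deterministic criteria, such as diagonal dominance or conditions on the realized active set, appear in [7, 8, 9].

### 1.2 New results

Fix a set $S$ of size $s\ge1$ and arbitrary magnitudes $a_i\ge0$, $i\in S$. Let $\theta_i^*=\varepsilon_ia_i$ on $S$, with $\varepsilon\in\{\pm1\}^S$, and let $\theta^*=0$ off $S$. Put $H=\Psi_{SS}$ and $\delta=\|H-I\|$ (operator norm). Let $\kappa\ge1$ and $\nu>0$ satisfy
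$$\kappa^{-1}I\preceq H\preceq\kappa I,\qquad \max_{1\le j\le M}\ \sum_{i\in S\setminus\{j\}}\Psi_{ij}^2\le\nu^2. \tag{1}$$
The second inequality always holds with $\nu=\mu\sqrt s$.

Write $\operatorname{soft}_r(t)=\operatorname{sign}(t)(|t|-r)_+$, applied coordinatewise. For $\eta\in(0,1)$, let $\mathcal L$ be the event that the Lasso has a unique solution $\hat\theta$ and

- $|\hat\theta-\theta^*|_\infty<2r$;
- $\operatorname{sign}\hat\theta_j\in\{0,\operatorname{sign}\theta_j^*\}$ for every $j$;
- $|\hat\theta-\operatorname{soft}_r(\theta^*+X^TW/n)|_\infty<\eta r$.

Let $\mathcal D$ be the event that the Dantzig selector is unique and equals the Lasso. Put $p_0=M^{1-(1-\eta)^2A^2/2}$. The choice $\eta=1/2$ gives Lounici's failure probability, and small $\eta$ allows any $A>\sqrt2$.

**Theorem 1.** *There is $c=c(\kappa)>0$ such that the following holds under (1). In (a) and (b), $\varepsilon$ is uniform and independent of $W$.*

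*(a) If $\nu\lambda\le c\eta$, then $\mathbb P(\mathcal L)\ge1-p_0-\exp(-c^2\eta^2/\nu^2)$.*

*(b) Let $\bar\nu=\nu(1+\lambda\delta)$. If $\bar\nu\lambda\le c\eta$, then $\mathbb P(\mathcal L\cap\mathcal D)\ge1-p_0-2\exp(-c^2\eta^2/\bar\nu^2)$.*

*(c) If $\nu\sqrt s<\eta/2$, then $\mathbb P(\mathcal L\cap\mathcal D)\ge1-p_0$ for every fixed $\varepsilon$.*

The exponentials in (a) and (b) are at most $M^{-A^2}$.

Part (c) is elementary and recovers Lounici's range $\mu\lesssim1/s$, up to the numerical constant. Parts (a) and (b) are the new results. For fixed $\kappa,A,\eta$, they apply respectively when
$$\mu\lesssim (s\log M)^{-1/2}\qquad\text{and}\qquad\mu\lesssim(s\log^3M)^{-1/2}.$$
On $\mathcal L$ there are no false positives, and every coefficient of size at least $2r$ receives the correct sign, whatever the sizes of the others. The thresholding step of [1, Theorem 2] is not needed.

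The proof also gives a statement for fixed targets. In (a), for all but a fraction $e^{-c^2\eta^2/(2\nu^2)}$ of sign vectors, $\mathcal L$ has probability at least $1-p_0-e^{-c^2\eta^2/(2\nu^2)}$ over the noise alone.

**Corollary 2 (deterministic designs).** *Let $S$ be a uniform random set of size $s$, with independent uniform signs and magnitudes that are any function of $S$. There is $c'=c'(A,\eta)>0$ such that, with probability at least $1-p_0-219M^{-2}$:*

*(a) $\mathcal L$ holds if $\mu\le c'/\log M$ and $s\le c'M/(\|\Psi\|\log M)$;*

*(b) $\mathcal L\cap\mathcal D$ holds if $\mu\le c'/\log^{5/4}M$ and $s\le c'M/(\|\Psi\|\log^{3/2}M)$.*

Part (a) covers the Candès–Plan regime with no minimum signal condition. For a tight frame, such as the union of the identity and Hadamard bases, $\|\Psi\|=M/n$. The admissible sparsity therefore rises from order $\sqrt n$ in [1] to order $n/\log M$ in (a) and $n/\log^{3/2}M$ in (b).

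**Corollary 3 (random designs, any fixed target).** *Suppose $X$ is independent of $W$ and its columns are independent, symmetric, isotropic, $L$-sub-Gaussian vectors of norm $\sqrt n$. Examples are Rademacher and normalized Gaussian columns. If*
$$n\ge C_LA^2\eta^{-2}(s+\log M)\log M,$$
*then for every fixed $s$-sparse $\theta^*$ we have $\mathbb P(\mathcal L\cap\mathcal D)\ge1-p_0-3M^{-2}$.*

To my knowledge, these are the first optimal-rate sup-norm bounds at nearly linear sparsity, with no minimum signal condition, in two cases: the Lasso on general incoherent deterministic designs, and the Dantzig selector even on Gaussian designs.

Section 8 shows that the condition and the exponent in Theorem 1(a) are optimal up to constants. It also shows that, in general, no estimator attains the rate $r$ for *all* targets once $\mu\gg1/s$. I do not know whether the Dantzig sup-norm bound needs the factor $1+\lambda\delta$.

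**Method.** If all coefficients are large, the Lasso error is linear in $\varepsilon$ and Hoeffding's inequality suffices, as in [6]. For general magnitudes the active set depends on the signs and on the noise. The error is still Lipschitz in $\varepsilon$, but Lipschitz functions on the discrete cube need not concentrate at a dimension-free scale. The dual certificate for the Dantzig selector is even discontinuous in the noise. We prove dimension-free moment inequalities for the Lasso subgradient and sign vector, starting from their exact density.

## 2. Preliminaries

Below, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_p$ is the $L^p$ norm, and $C$ denotes constants depending only on $\kappa$. We measure $\theta^*$ and the estimators in units of $\sigma/\sqrt n$. Then $r$ becomes $\lambda>1$, and the noise enters through
$$\bar Z=X^TW/(\sigma\sqrt n)\sim N(0,\Psi).$$
Put $Z=\bar Z_S$ and $K=H-I$. For $T\subseteq S$ write $H_T$ for the principal submatrix, with $\det H_\emptyset=1$.

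### 2.1 The Lasso restricted to S

Let $\Delta\in\mathbb R^S$ be the unique minimizer of $\frac12\Delta^TH\Delta-Z^T\Delta+\lambda|\theta_S^*+\Delta|_1$. It is characterized by
$$Z=H\Delta+y,\qquad y_i\in\lambda\,\partial|\cdot|(\theta_i^*+\Delta_i). \tag{2}$$
Put $h=\Delta+y$. The subgradient condition is equivalent to
$$\theta_i^*+\Delta_i=\operatorname{soft}_\lambda(\theta_i^*+h_i),\qquad y_i=\max\{-\lambda,\min\{\lambda,\theta_i^*+h_i\}\}. \tag{3}$$
Define
$$\tau_i=\operatorname{sign}(\theta_i^*+\Delta_i),\quad D_i=|\tau_i|,\quad D=\operatorname{diag}(D_i),\quad T=\{i:D_i=1\}.$$
By (3), each of $\Delta_i,y_i,\tau_i,D_i$ is a function of $(\varepsilon_i,h_i)$ alone.

Fix $\varepsilon$. Monotonicity of the subdifferential in (2) gives $|\Delta-\Delta'|\le\kappa|Z-Z'|$ for any two noise vectors. So $\Delta$, $y$ and $h$ are $C$-Lipschitz functions of $Z$. The map
$$h\mapsto Z=h+K\Delta=Hh-Ky$$
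is a piecewise affine bijection, with Jacobian determinant $\det(I+KD)=\det H_T$ almost everywhere. Hence $h$ has density
$$P_\varepsilon(h)=\varphi_H(Hh-Ky)\,\det H_T, \tag{4}$$
where $\varphi_H$ is the $N(0,H)$ density. This is a form of Zhou's augmented density [10].

### 2.2 Three standard inequalities

For a function $f$ on a product space, let $\operatorname{osc}_if$ be its oscillation over the $i$-th coordinate with the others fixed. It does not depend on the $i$-th coordinate. Put $\operatorname{Osc}f=(\sum_i(\operatorname{osc}_if)^2)^{1/2}$. For $p\ge2$ we use the following facts.

- **(G)** A locally Lipschitz function of a standard Gaussian vector satisfies $\|f-\mathbb Ef\|_p\le C\sqrt p\,\||\nabla f|\|_p$ (Maurey–Pisier [11]).
- **(P)** A bounded function of independent variables satisfies $\|f-\mathbb Ef\|_p\le C\sqrt p\,\|\operatorname{Osc}f\|_p$ ([12, Theorem 2]).
- **(LS)** On the uniform cube, $\operatorname{Ent}(f^2)\le\sum_i\mathbb E(f(\varepsilon)-f(\varepsilon^i))_+^2$, where $\varepsilon^i$ is $\varepsilon$ with coordinate $i$ flipped (Gross [13]).

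In Sections 3–5 we assume that $\nu$ is smaller than a suitable constant depending on $\kappa$. In particular $\kappa\nu^2\le1/2$.

## 3. The determinant is a weak interaction

For $T\subseteq S$ define
$$q_i(T)=\frac{\det H_{T\cup i}}{\det H_{T\setminus i}},\qquad b_{ik}(T)=|\log q_i(T\cup k)-\log q_i(T\setminus k)|.$$
Note that $q_i(T)$ does not depend on whether $i\in T$, so $b_{ii}=0$.

**Lemma 4.** *For every $T$, we have $1-\kappa\nu^2\le q_i(T)\le1$. The matrix $b(T)$ is symmetric and its row sums are at most $C\nu^2$. Consequently $\|b(T)\|\le C\nu^2$.*

*Proof.* Let $R=T\setminus i$ and $z=H_R^{-1}H_{Ri}$, so $|z|\le\kappa\nu$. Then $q_i(T)=1-H_{iR}z$, which gives the first claim. This is the squared distance from the $i$-th normalized column to the span of the columns in $R$. Adding or removing one column gives
$$q_i(R)-q_i(R\cup k)=\frac{(H_{ki}-H_{kR}z)^2}{q_k(R)}\quad(k\notin R\cup i),$$
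$$q_i(R\setminus k)-q_i(R)=z_k^2\,q_k(R)\quad(k\in R).$$
These differences sum over $k$ to at most $2(\nu+\kappa^2\nu)^2+\kappa^2\nu^2$, and $\log$ is 2-Lipschitz on $[1/2,1]$. This bounds the row sums. For $i\neq k$, $b_{ik}$ is the absolute value of a mixed second difference of $\log\det H_T$, so it is symmetric. ∎

We take $\nu$ small enough that the row sums are at most $1/8$. For weights $\omega\in(0,\infty)^S$, let $\pi_\omega$ be the probability measure on subsets of $S$ with
$$\pi_\omega(T)\propto\det H_T\prod_{i\in T}\omega_i.$$
We identify $T$ with its indicator vector $(D_i)$. Write $\omega'\sim_i\omega$ if the weights agree outside coordinate $i$.

**Lemma 5.** *Let $\pi=\pi_\omega$ and let $f$ be a function of $T$.*

*(i) For even $p\ge2$, $\|f-\pi f\|_{L^p(\pi)}\le\sqrt{2p}\,\|\operatorname{Osc}f\|_{L^p(\pi)}$.*

*(ii) If $\omega'\sim_i\omega$ and $g\ge0$ does not depend on $D_i$, then $\pi_{\omega'}g\le2\pi g$.*

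*(iii) $\sum_i\sup_{\omega'\sim_i\omega}|\pi_{\omega'}f-\pi f|^2\le16\,\pi[(\operatorname{Osc}f)^2]$.*

*Proof.* We use the Bakry–Émery method [14] for the Glauber dynamics. Let $d_kg(T)=g(T\cup k)-g(T\setminus k)$, and let $T^i$ be $T$ with the membership of $i$ reversed. Put
$$\gamma_k=\frac{\omega_kq_k}{1+\omega_kq_k},\qquad c_k=|\gamma_k-D_k|,\qquad Lg=\sum_k(\gamma_k-D_k)d_kg.$$
The generator $L$ reverses coordinate $k$ at rate $c_k\le1$. It is irreducible and reversible for $\pi$. Reversing $i\ne k$ changes the log-odds of $\gamma_k$ by $b_{ik}$ in absolute value, so
$$|d_i\gamma_k|\le(e^{b_{ik}}-1)c_k\le2b_{ik}c_k.$$
The discrete product rule gives
$$d_iLg=Ld_ig-d_ig+\sum_{k\ne i}(d_i\gamma_k)\,d_kg(T^i),\qquad L(g^2)=2gLg+\sum_kc_k(d_kg)^2.$$
Let $g=g_t=e^{tL}f$ and $\Gamma_t=\sum_i(d_ig_t)^2$. Since $|d_kg(T^i)|\le|d_kg|+|d_id_kg|$,
$$\begin{aligned}
(\partial_t-L)\Gamma_t&\le-2\Gamma_t+4\sum_{i,k}b_{ik}c_k|d_ig|\big(|d_kg|+|d_id_kg|\big)-\sum_{i,k}c_k(d_id_kg)^2\\
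&\le-2\Gamma_t+4\sum_{i,k}b_{ik}|d_ig||d_kg|+4\sum_{i,k}b_{ik}^2(d_ig)^2\ \le\ -\Gamma_t .
\end{aligned}$$
As $e^{tL}$ preserves positivity, it follows that
$$\Gamma_t\le e^{-t}e^{tL}\Gamma_0,\qquad \Gamma_0=(\operatorname{Osc}f)^2. \tag{5}$$

(i) Assume $\pi f=0$. Reversibility, the mean value theorem and Hölder's inequality give
$$-\frac d{dt}\pi(g^p)=\frac p2\,\pi\Big[\sum_kc_k\,d_k(g^{p-1})\,d_kg\Big]\le p(p-1)\,\pi[g^{p-2}\Gamma_t]\le p(p-1)\|g\|_p^{p-2}\|\Gamma_t\|_{p/2}.$$
By (5), $-\frac d{dt}\|g_t\|_p^2\le2pe^{-t}\|\Gamma_0\|_{p/2}$. Integrate over $t\ge0$.

(ii) The ratio of the two marginal laws of $T\setminus i$ is proportional to $(1+\omega_i'q_i)/(1+\omega_iq_i)$. As $q_i$ ranges over $[1/2,1]$, this varies by a factor of at most 2.

(iii) The generator $L'$ for $\omega'\sim_i\omega$ satisfies $|(L-L')g|\le|d_ig|$ and $\pi_{\omega'}L'g=0$. By (ii),
$$|\pi f-\pi_{\omega'}f|=\Big|\int_0^\infty\pi_{\omega'}[(L-L')g_t]\,dt\Big|\le2\int_0^\infty\pi|d_ig_t|\,dt.$$
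The Euclidean norm over $i$ of the right side is at most $2\int_0^\infty(\pi\Gamma_t)^{1/2}dt\le4(\pi\Gamma_0)^{1/2}$. ∎

## 4. Concentration for a fixed target

The next inequality applies in particular to functions of the sign vector $\tau$.

**Proposition 6.** *Fix $\theta^*$. Let $\ell_i=\ell_i(h_i)$ be measurable functions with values in a finite set $\Lambda$. For every $f:\Lambda^S\to\mathbb R$ and every even $p\ge2$,*
$$\|f(\ell)-\mathbb Ef(\ell)\|_p\le C\sqrt p\,\|\operatorname{Osc}f(\ell)\|_p .$$

*Proof.* We cancel the quadratic interaction in (4) with an auxiliary Gaussian variable, as Bauerschmidt and Bodineau [15] do for spin systems. We then split off an independent Gaussian part for smoothing, as in Zou and Vershynin [16].

Let $x=(\Delta,y)\in\mathbb R^{2s}$, with site variables $x_i=(\Delta_i,y_i)$. Then
$$Z^TH^{-1}Z=x^TQx,\qquad Q=\begin{pmatrix}H&I\\I&H^{-1}\end{pmatrix},\qquad0\preceq Q\preceq2\kappa I.$$
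Put $J=(2\kappa+1)I-Q\succeq I$. Let $\xi,\xi'$ be standard Gaussian vectors in $\mathbb R^{2s}$, independent of each other and of $Z$. Define
$$U=Jx+(J-I)^{1/2}\xi',\qquad V=U+\xi.$$
Given $h$, we have $V\sim N(Jx,J)$. By (4) and Bayes' formula, the density of $h$ given $V$ is proportional to
$$\det H_T\prod_{i\in S}\exp\big(-(\kappa+\tfrac12)|x_i|^2+\langle V_i,x_i\rangle\big),\qquad V_i\in\mathbb R^2.$$
The $i$-th factor depends only on $(h_i,V_i)$, and it is integrable in $h_i$ because $|x_i|^2\ge h_i^2/2$. This has two consequences.

- Given $V$, the set $T$ has a law $\pi^V=\pi_\omega$ in which $\omega_i$ depends only on $V_i$.
- Given $(V,T)$, the $h_i$ are independent, and the law of $h_i$ depends only on $(V_i,D_i)$.

Define
$$f_1(V,T)=\mathbb E[f\mid V,T],\qquad f_2(V)=\mathbb E[f\mid V],\qquad f_3(u)=\mathbb Ef_2(u+\xi).$$
Then $\mathbb Ef_3(U)=\mathbb Ef$. It suffices to bound each of the following four differences in $L^p$ by $C\sqrt p\,\|\operatorname{Osc}f\|_p$. We use conditional Jensen inequalities without further comment.

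*Step 1: $f-f_1$.* Apply (P) conditionally on $(V,T)$.

*Step 2: $f_1-f_2$.* Let $o_i(V,T)=\mathbb E[\operatorname{osc}_if\mid V,T]$, which does not depend on $(V_i,D_i)$. Changing $(V_i,D_i)$ changes only the conditional law of $h_i$. It therefore changes $f_1$ by at most $o_i$. Apply Lemma 5(i) conditionally on $V$.

*Step 3: $f_2(V)-f_3(U)$.* If $V'$ differs from $V$ only at site $i$, then
$$f_2(V')-f_2(V)=\pi^{V'}[f_1(V',\cdot)-f_1(V,\cdot)]+(\pi^{V'}-\pi^V)f_1(V,\cdot).$$
By Lemma 5(ii), the first term is at most $2\pi^Vo_i$ in absolute value. Lemma 5(iii) controls the second. Hence
$$(\operatorname{Osc}f_2(V))^2\le C\,\mathcal G(V),\qquad\mathcal G(V):=\mathbb E[(\operatorname{Osc}f)^2\mid V]. \tag{6}$$
Given $U$, the $V_i$ are independent, so (P) applies.

*Step 4: $f_3(U)-\mathbb Ef$.* We have $\nabla f_3(u)=\mathbb E[\xi\,(f_2(u+\xi)-f_3(u))]$. By Cauchy–Schwarz in each direction, (P) and (6),
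$$|\nabla f_3(u)|^2\le\operatorname{Var}f_2(u+\xi)\le C\,\mathbb E\,\mathcal G(u+\xi).$$
Finally, $U$ is a $C$-Lipschitz function of the standard Gaussian vector $(H^{-1/2}Z,\xi')$. Apply (G). ∎

## 5. Concentration over the signs

We need a variant of the Aida–Stroock moment argument [17], in which an edge of the cube is controlled partly from each endpoint.

**Lemma 7.** *Let $m$ be a function on the uniform cube with $\mathbb Em=0$. Suppose that nonnegative functions $\alpha_i,\beta_i$ satisfy*
$$|m(\varepsilon)-m(\varepsilon^i)|\le\alpha_i(\varepsilon)+\beta_i(\varepsilon^i)\quad\text{for all }\varepsilon,i.$$
*Then $\|m\|_p\le C\sqrt p\,\||\alpha|\|_p+Cp\,\||\beta|\|_p$ for $p\ge2$.*

*Proof.* Assume $m\not\equiv0$. Put $a=\||\alpha|\|_p$ and $b=\||\beta|\|_p$. By (P), $\|m\|_2\le C(a+b)$.

Let $2\le q\le p$. Each edge difference is at most $2\alpha_i(\varepsilon)$ or at most $2\beta_i(\varepsilon^i)$. Thus
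$$\big(|m(\varepsilon)|^{q/2}-|m(\varepsilon^i)|^{q/2}\big)_+^2\le q^2\big[|m|^{q-2}\alpha_i^2\big](\varepsilon)+q^2\big[(|m|+2|\beta|)^{q-2}\beta_i^2\big](\varepsilon^i).$$
By (LS) and Hölder's inequality,
$$\frac d{dq}\|m\|_q^2=\frac{2\operatorname{Ent}(|m|^q)}{q^2\|m\|_q^{q-2}}\le2a^2+2\Big(1+\frac{2b}{\|m\|_q}\Big)^{q-2}b^2.$$
This is at most $2a^2+2e^2b^2$ whenever $\|m\|_q\ge pb$. Since $\|m\|_q$ is continuous and nondecreasing in $q$,
$$\|m\|_p^2\le\max\{\|m\|_2^2,\,p^2b^2\}+2p(a^2+e^2b^2).\qquad∎$$

**Proposition 8.** *Let $\varepsilon$ be uniform, let $\nu\lambda\le1$, and let $p$ be even with $2\le p\le\nu^{-2}$.*

*(i) For $w\in\mathbb R^S$, $\|\langle w,y\rangle\|_p\le C\lambda\sqrt p\,|w|$.*

*(ii) For every odd $f:\{-1,0,1\}^S\to\mathbb R$, $\|f(\tau)\|_p\le C(1+\lambda\delta)\sqrt p\,\|\operatorname{Osc}f(\tau)\|_p$.*

*Proof.* A subscript $\varepsilon$ denotes conditioning on the signs.

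*Step 1: flipping one sign with $h$ fixed.* The flip changes $y$ and $\tau$ only in coordinate $i$. Let $\zeta_i$ be the change in $y_i$ and $D_i'$ the new value of $D_i$. By (3), $\zeta_i$ is a 2-Lipschitz function of $h_i$ with $|\zeta_i|\le2\lambda$. The vector $Hh-Ky$ changes by $-\zeta_iKe_i$, so (4) gives $P_{\varepsilon^i}(h)/P_\varepsilon(h)=R_i\rho_i$, where
$$R_i(\varepsilon,h)=\exp\big(\zeta_iG_i-\tfrac12\zeta_i^2v_i\big),\qquad\rho_i(\varepsilon,h)=q_i(T)^{D_i'-D_i},$$
$$G=KH^{-1}Z,\qquad v_i=(KH^{-1}K)_{ii}\le\kappa\nu^2.$$
Since $\rho_i(\varepsilon^i,h)=1/\rho_i(\varepsilon,h)$, we obtain
$$P_{\varepsilon^i}(h)\,\rho_i(\varepsilon^i,h)=P_\varepsilon(h)\,R_i(\varepsilon,h). \tag{7}$$

*Step 2: covariance bounds.* Under $P_\varepsilon$ we have $G_i\sim N(0,v_i)$. Also $R_i\le e^{2\lambda|G_i|}$ and $\lambda^2v_i\le\kappa$, so $\mathbb E_\varepsilon R_i^4\le C$. For $t\in\mathbb R^S$, almost everywhere,
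$$\nabla_Z\sum_it_iR_i=H^{-1}K\,(t_i\zeta_iR_i)_i+\Big(\frac{\partial h}{\partial Z}\Big)^T\Big(t_i\,\frac{d\zeta_i}{dh_i}\,(G_i-\zeta_iv_i)R_i\Big)_i .$$
The two matrices have operator norms at most $\kappa\delta$ and $C$. By (G),
$$\operatorname{Var}_\varepsilon\Big(\sum_it_iR_i\Big)\le C(1+\lambda\delta)^2|t|^2. \tag{8}$$

Next, $\sum_it_i\rho_i$ is a function of the labels $\ell_k=(D_k,D_k')$. By Lemma 4, its oscillation in $\ell_k$ is at most $C\nu^2|t_k|+2\sum_ib_{ik}(T)|t_i|$. Proposition 6 and the bound $\|b(T)\|\le C\nu^2$ give
$$\operatorname{Var}_\varepsilon\Big(\sum_it_i\rho_i\Big)\le C\nu^4|t|^2. \tag{9}$$

*Step 3: the conditional mean.* In case (i) let $F(\varepsilon,h)=\langle w,y\rangle$ and $g_i=2\lambda|w_i|$. In case (ii) let $F(\varepsilon,h)=f(\tau)$ and $g_i=\operatorname{osc}_if(\tau)$. In both cases $|F(\varepsilon^i,h)-F(\varepsilon,h)|\le g_i$. Put
$$m(\varepsilon)=\mathbb E_\varepsilon F,\qquad\Sigma(\varepsilon)=(\operatorname{Var}_\varepsilon F)^{1/2}.$$
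The map $(\varepsilon,h)\mapsto(-\varepsilon,-h)$ preserves (4) and changes the sign of $F$. Hence $\mathbb Em=0$.

Multiply (7) by $F(\varepsilon^i,h)-m(\varepsilon)$ and integrate in $h$. This gives
$$\big(m(\varepsilon^i)-m(\varepsilon)\big)\mathbb E_{\varepsilon^i}\rho_i+\operatorname{Cov}_{\varepsilon^i}(F,\rho_i)=\mathbb E_\varepsilon\big[(F(\varepsilon^i,h)-F(\varepsilon,h))R_i\big]+\operatorname{Cov}_\varepsilon(F,R_i).$$
As $\rho_i\ge1/2$, Lemma 7 applies with
$$\alpha_i(\varepsilon)=2\mathbb E_\varepsilon[g_iR_i]+2|\operatorname{Cov}_\varepsilon(F,R_i)|,\qquad\beta_i(\varepsilon)=2|\operatorname{Cov}_\varepsilon(F,\rho_i)|.$$
The vector $(\operatorname{Cov}_\varepsilon(F,R_i))_i$ has norm $\sup_{|t|=1}\operatorname{Cov}_\varepsilon(F,\sum_it_iR_i)$, and likewise for $\rho$. So Cauchy–Schwarz, (8) and (9) yield
$$|\alpha|\le C(\mathbb E_\varepsilon|g|^2)^{1/2}+C(1+\lambda\delta)\Sigma,\qquad|\beta|\le C\nu^2\Sigma.$$
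Since $p\nu^2\le1$, we conclude that
$$\|m\|_p\le C\sqrt p\,\big(\||g|\|_p+(1+\lambda\delta)\|\Sigma\|_p\big). \tag{10}$$

*Step 4: conclusion.* In case (i), $F$ is $C|w|$-Lipschitz in $Z$. By (G), $\Sigma\le C|w|$ and $\|F-m\|_p\le C\sqrt p\,|w|$. Combine this with (10), $|g|=2\lambda|w|$ and $\delta\le\kappa$.

In case (ii), Proposition 6 applied conditionally on $\varepsilon$ gives $\|\Sigma\|_p\le C\|\operatorname{Osc}f\|_p$ and $\|F-m\|_p\le C\sqrt p\,\|\operatorname{Osc}f\|_p$. Combine this with (10). ∎

## 6. Proof of Theorem 1

For $1\le j\le M$ let $w_j=(\Psi_{ij}1_{i\ne j})_{i\in S}$, so $|w_j|\le\nu$. For $j\in S$ this is the $j$-th row of $K$.

For any $\tau\in\{-1,0,1\}^S$, with support $T$ and $D=\operatorname{diag}(|\tau_i|)$, define
$$u(\tau)=(I+DK)^{-1}\tau,\qquad\Phi_j(\tau)=\langle w_j,u(\tau)\rangle,\qquad N(\tau)=\max_j|\Phi_j(\tau)|.$$
The matrix $I+DK$ is block triangular with diagonal blocks $H_T$ and $I$, and its off-diagonal block has norm at most $\kappa$. Hence $\|(I+DK)^{-1}\|\le C$. Moreover $u_T=H_T^{-1}\tau_T$ and $u=0$ off $T$.

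With $\Delta$ and $\tau$ from Section 2.1, consider the events
$$\mathcal E_0=\{|\bar Z|_\infty\le(1-\eta)\lambda\},\qquad\mathcal E_1=\{\max_j|\langle w_j,\Delta\rangle|<\eta\lambda\},\qquad\mathcal E_2=\{N(\tau)<1\}.$$
A union bound gives $\mathbb P(\mathcal E_0^c)\le p_0$.

### 6.1 Deterministic implications

**$\mathcal E_0\cap\mathcal E_1$ implies $\mathcal L$.** Let $\hat\theta$ equal $\theta_S^*+\Delta$ on $S$ and zero elsewhere. For $j\in S$ we have $h_j=\bar Z_j-\langle w_j,\Delta\rangle$. Define $h_j$ by the same formula for $j\notin S$, where it is the residual correlation of $\hat\theta$ with column $j$. On $\mathcal E_0\cap\mathcal E_1$, all $|h_j|<\lambda$.

Thus $\hat\theta$ satisfies the optimality conditions of the full Lasso, strictly off $S$. All Lasso solutions have the same residual, so all are supported in $S$. There the objective is strictly convex, and therefore $\hat\theta$ is the unique solution.

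For every $j$ we have $\hat\theta_j=\operatorname{soft}_\lambda(\theta_j^*+h_j)$, with $|h_j|<\lambda$ and $|h_j-\bar Z_j|<\eta\lambda$. The three assertions of $\mathcal L$ follow.

**Adding $\mathcal E_2$ gives $\mathcal D$.** This is a duality argument of the kind used in [8, 9]. Extend $u$ by zero to $\mathbb R^M$. For $j\in T$ we have $(\Psi u)_j=\tau_j$, and $u_j=\tau_j-\Phi_j$ is nonzero with sign $\tau_j$. For $j\notin T$ we have $|(\Psi u)_j|=|\Phi_j|<1$.

Let $\mathcal R(\theta)=\bar Z-\Psi(\theta-\theta^*)$, so the Dantzig constraint is $|\mathcal R(\theta)|_\infty\le\lambda$. The Lasso solution is feasible and $\mathcal R(\hat\theta)_T=\lambda\tau_T$. For any feasible $\theta$,
$$|\theta|_1\ge\langle\Psi u,\theta\rangle=|\hat\theta|_1+\lambda|u|_1-\langle u,\mathcal R(\theta)\rangle\ge|\hat\theta|_1.$$
Equality forces $\theta$ to be supported in $T$ and $\mathcal R(\theta)_T=\lambda\tau_T$. Since $H_T$ is invertible, $\theta=\hat\theta$.

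### 6.2 Part (a)

Let $p$ be the smallest even integer with $p\ge c^2\eta^2/\nu^2$. Since $c^2\eta^2/\nu^2\ge\lambda^2>1$,
$$\log M\le p\le3c^2\eta^2/\nu^2.$$
For small $c$, all the assumptions of Sections 3–5 hold. By (2), $\langle w_j,\Delta\rangle=\langle H^{-1}w_j,Z-y\rangle$. Proposition 8(i) and Gaussian moment bounds give $\|\langle w_j,\Delta\rangle\|_p\le C\nu\lambda\sqrt p$. Therefore
$$\big\|\max_j|\langle w_j,\Delta\rangle|\big\|_p\le M^{1/p}C\nu\lambda\sqrt p\le\eta\lambda/e$$
if $c$ is small. Markov's inequality gives $\mathbb P(\mathcal E_1^c)\le e^{-p}$, which proves (a).

The fixed-target statement after the theorem follows by applying Markov's inequality to $\mathbb P(\mathcal E_1^c\mid\varepsilon)$, since $\mathcal E_0$ does not depend on $\varepsilon$.

### 6.3 Part (b)

Let $\tau,\tau'$ differ only in coordinate $i$, with corresponding $u,u'$ and $D,D'$. Then
$$(I+DK)(u-u')=\big[\tau_i-\tau_i'-(D_i-D_i')(Ku')_i\big]e_i. \tag{11}$$
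Exchanging the roles of $\tau$ and $\tau'$ in (11), and using $|(Ku)_i|\le N(\tau)$, gives $|u-u'|\le C(1+N(\tau))$. So the bracket in (11) is also at most $C(1+N(\tau))$ in absolute value. Hence
$$|\Phi_j(\tau)-\Phi_j(\tau')|\le C(1+N(\tau))\,\big|\big((I+KD)^{-1}w_j\big)_i\big|.$$
Summing the squares over $i$ gives $\operatorname{Osc}\Phi_j\le C\nu(1+N)$.

Let $p$ be the smallest even integer with $p\ge c^2\eta^2/\bar\nu^2$. As before, $\log M\le p\le3c^2\eta^2/\bar\nu^2$. Each $\Phi_j$ is odd, so Proposition 8(ii) yields
$$\|N\|_p\le M^{1/p}\max_j\|\Phi_j\|_p\le C\bar\nu\sqrt p\,(1+\|N\|_p)\le\tfrac14(1+\|N\|_p)$$
for small $c$. Since $N$ takes finitely many values, $\|N\|_p$ is finite, and so $\|N\|_p\le1/3$. Thus $\mathbb P(\mathcal E_2^c)\le3^{-p}$. Together with Section 6.2 and $\bar\nu\ge\nu$, this proves (b).

### 6.4 Part (c)

Here $|w_j|_1\le\nu\sqrt s<\eta/2$. On $\mathcal E_0$, the identity $\Delta=Z-y-K\Delta$ gives $|\Delta|_\infty\le(2-\eta)\lambda/(1-\eta/2)=2\lambda$. So $\mathcal E_1$ holds. Likewise $u=\tau-DKu$ gives $|u|_\infty\le2$, so $N<1$. ∎

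## 7. Proofs of the corollaries

**Corollary 2.** Suppose that $0<t\le1/2$ and
$$\mu\le\frac t{6\log M},\qquad s\le\frac{t^2M}{12e^2\|\Psi\|\log M}.$$
Under these conditions, the main theorem of Chrétien and Darses [18], with their $\alpha=2$, states that $\mathbb P(\delta\ge t)\le216M^{-2}$. Their full-rank assumption is met after restricting to the column span of $X$.

For each $j$, the sum $\sum_{i\in S\setminus j}\Psi_{ij}^2$ has terms at most $t^2/(36\log^2M)$. Its mean is at most $(s/M)(\Psi^2)_{jj}\le s\|\Psi\|/M$. Chernoff's bound holds for sampling without replacement [19], and shows that the sum exceeds $t^2/\log M$ with probability at most $(12e)^{-36\log M}\le M^{-3}$.

So, outside an event of probability $217M^{-2}$, we have $\delta\le t$, and (1) holds with $\kappa=2$ and $\nu=t/\sqrt{\log M}$. Then
$$\nu\lambda=At,\qquad\bar\nu\lambda\le At+A^2t^2\sqrt{\log M}.$$
For (a), take $t$ to be a small constant. For (b), take $t$ to be a small constant times $(\log M)^{-1/4}$. Apply Theorem 1 conditionally on $S$. ∎

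**Corollary 3.** By [20, Theorem 5.58], an $n\times k$ matrix with such columns has all its singular values within $C_L\sqrt k+t$ of $\sqrt n$, except with probability $2e^{-c_Lt^2}$. Let $S$ be a set of size $s$ containing the support of $\theta^*$, and apply this to the columns $S\cup\{j\}$ for every $j$. With probability at least $1-M^{-2}$,
$$\max_j\|\Psi_{S\cup j,\,S\cup j}-I\|\le C_L'\sqrt{(s+\log M)/n}.$$
The right side bounds $\delta$ and is an admissible $\nu$. The assumption on $n$ therefore gives the hypothesis of Theorem 1(b), with $\kappa=2$.

Now multiply each column of $X$ and the corresponding entry of $\theta^*$ by a common independent random sign. This leaves $Y$ and the events $\mathcal L,\mathcal D$ unchanged. By symmetry, the new design has the same law as $X$ and is independent of the new signs. Apply Theorem 1(b) conditionally on the new design. ∎

## 8. Sharpness

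### 8.1 The condition and the exponent in Theorem 1(a)

**Proposition 9.** *Let $B\ge2$, $0<\nu\le1/2$, $k=\lceil(B+2)^2/\nu^2\rceil$ and $s=m(k+1)\le M=n$, with $m\ge1$ an integer. There are a design satisfying (1), with $\kappa=2$ and $\delta=\nu$, and magnitudes with the following property. For a fraction at least $1-(1-2^{-k})^m$ of sign vectors, every Lasso solution and every Dantzig solution has sup-norm error greater than $Br$, with probability at least $1-e^{-3\lambda^2/8}$.*

Taking $m=1$ shows that the exceptional fraction can be at least $e^{-C_B/\nu^2}$. Taking $m=\lfloor\sqrt M\rfloor$ shows that almost all sign vectors can be bad once $k\le\frac14\log_2M$. This happens when $\nu\sqrt{\log M}$ exceeds a constant depending on $B$.

*Proof.* Let $\Psi$ be block diagonal, with $m$ blocks forming $S$ and the identity elsewhere. Each block has a centre, denoted $0$, and $k$ mutually orthogonal leaves, each with correlation $\nu/\sqrt k$ to the centre. Its eigenvalues are $1$ and $1\pm\nu$. Within a block,
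$$(\Psi^{-1}v)_0=\frac{v_0-\nu k^{-1/2}\sum_lv_l}{1-\nu^2},\qquad(\Psi^{-1}v)_l=v_l-\nu k^{-1/2}(\Psi^{-1}v)_0,$$
where $l$ runs over the leaves. Take all magnitudes greater than $B\lambda$, in the units of Section 2. For the stated fraction of sign vectors, some block has all its leaf signs equal to $+1$. Fix such a block.

Suppose that a solution has error $\Delta$ with $|\Delta|_\infty\le B\lambda$. Then its signs on $S$ are $\varepsilon$. Put $y=\bar Z-\Psi\Delta$, so $|y|_\infty\le\lambda$. We claim that $y_l=\lambda$ on the leaves of the block.

For the Lasso this is the optimality condition. For the Dantzig selector, the objective on the block is locally a constant minus $\langle\Psi^{-1}\varepsilon,y\rangle$. We have $(\Psi^{-1}\varepsilon)_0<0$ and hence $(\Psi^{-1}\varepsilon)_l>0$, so optimality forces $y_l=\lambda$.

It follows that
$$B\lambda\ge\Delta_0\ge(\Psi^{-1}\bar Z)_0+\lambda(\nu\sqrt k-1)\ge(\Psi^{-1}\bar Z)_0+(B+1)\lambda.$$
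Thus a centred Gaussian variable of variance at most $4/3$ is at most $-\lambda$. This has probability at most $e^{-3\lambda^2/8}$. ∎

### 8.2 Exceptional targets are unavoidable for every estimator

**Proposition 10.** *Let $s\ge2$ and $m\ge8s$ be integers, $M=n=1+(s-1)m$, and $0<\mu\le1/(4\sqrt s)$. There is a design of coherence $\mu$, with $\|\Psi_{SS}-I\|\le1/2$ for all $|S|\le s$, such that every estimator $\tilde\theta$ satisfies*
$$\sup_{|\theta^*|_0\le s}\mathbb P\Big(|\tilde\theta-\theta^*|_\infty\ge\frac{\mu(s-1)}2\,\sigma\sqrt{\frac{\log(m/(4s))}n}\Big)\ge\frac13.$$

For $M\ge s^3$ and fixed $A$, this error is of order $\mu s\,r$. So a coherence bound covering all targets cannot go beyond $\mu\asymp1/s$, even when every support is well conditioned.

*Proof.* We use a standard mixture argument, in the style of Cai and Guo [21]. Take the normalized columns to be $e_0$ and $\mu e_0+\sqrt{1-\mu^2}\,e_j$ for $1\le j<M$. Then $\|\Psi_{SS}-I\|\le\mu\sqrt s+\mu^2s\le1/2$.

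Split $\{1,\dots,M-1\}$ into $s-1$ groups of size $m$, and let $R$ contain one independent uniform element of each group. Put $t=\sqrt{\log(m/(4s))}$. In the units of Section 2, compare $\theta^*=0$ with
$$\theta^*=t1_R-\mu(s-1)t\,e_0.$$
The laws of $Y/\sigma$ are $N(0,I)$ and the mixture over $R$ of $N(t\sqrt{1-\mu^2}\,1_R,I)$. With $R'$ an independent copy of $R$, the $\chi^2$ divergence of the mixture from $N(0,I)$ is
$$\mathbb E\,e^{t^2(1-\mu^2)|R\cap R'|}-1\le(1+e^{t^2}/m)^{s-1}-1\le e^{1/4}-1.$$
So the total variation distance is less than $1/3$. The two values of $\theta_0^*$ differ by $\mu(s-1)t$, and the two-point testing bound gives the claim. ∎

## References

1. K. Lounici. Sup-norm convergence rate and sign concentration property of Lasso and Dantzig estimators. *Electron. J. Statist.* 2 (2008), 90–102.
2. M. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* 55 (2009).
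3. F. Ye and C.-H. Zhang. Rate minimaxity of the Lasso and Dantzig selector for the $\ell_q$ loss in $\ell_r$ balls. *J. Mach. Learn. Res.* 11 (2010), 3519–3540.
4. Z. Chen, J. Li, K. Tian and Y. Zhu. Separating oblivious and adaptive models of variable selection. arXiv:2602.16568 (2026).
5. P. Bellec and C.-H. Zhang. De-biasing the Lasso with degrees-of-freedom adjustment. *Bernoulli* 28 (2022); arXiv:1902.08885.
6. E. Candès and Y. Plan. Near-ideal model selection by $\ell_1$ minimization. *Ann. Statist.* 37 (2009); arXiv:0801.0345.
7. N. Meinshausen, G. Rocha and B. Yu. A tale of three cousins: Lasso, L2Boosting and Dantzig. *Ann. Statist.* 35 (2007).
8. G. James, P. Radchenko and J. Lv. DASSO: connections between the Dantzig selector and Lasso. *J. R. Stat. Soc. B* 71 (2009).
9. M. S. Asif and J. Romberg. On the LASSO and Dantzig selector equivalence. *Proc. CISS* (2010).
10. Q. Zhou. Monte Carlo simulation for Lasso-type problems by estimator augmentation. *J. Amer. Statist. Assoc.* 109 (2014); arXiv:1401.4425.
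11. G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206 (1986).
12. S. Boucheron, O. Bousquet, G. Lugosi and P. Massart. Moment inequalities for functions of independent random variables. *Ann. Probab.* 33 (2005).
13. L. Gross. Logarithmic Sobolev inequalities. *Amer. J. Math.* 97 (1975).
14. D. Bakry and M. Émery. Diffusions hypercontractives. *Séminaire de Probabilités XIX* (1985).
15. R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* 276 (2019).
16. G. Zou and R. Vershynin. On the subgaussianity of quantized linear maps: an AI-assisted note. arXiv:2605.27563 (2026).
17. S. Aida and D. Stroock. Moment estimates derived from Poincaré and logarithmic Sobolev inequalities. *Math. Res. Lett.* 1 (1994).
18. S. Chrétien and S. Darses. Invertibility of random submatrices via tail-decoupling and a matrix Chernoff inequality. *Statist. Probab. Lett.* 82 (2012); arXiv:1103.3063.
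19. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
20. R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.
21. T. Cai and Z. Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45 (2017).
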